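\documentclass[12pt,reqno]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\LG}{\mathfrak L}
\newcommand{\CQ}{{\cal Q}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Tobs}{\widehat T^{\mathrm{obs}}}
\def\bar{\overline}
\def\tilde{\widetilde}
\def\hat{\widehat}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The dual lamination of an $\R$-tree\\ remembers the group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T$ be an $\R$-tree with a free minimal action of a free group
$F_N$ with dense orbits. The leaves of its dual lamination, taken
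modulo $F_N$, form a compact one-dimensional space $\LG(T)$. We prove
that this topological space alone determines the rank $N$, the dual
algebraic lamination, and the action of $F_N$ on the tree with its
observers' topology. Every homotopy equivalence between two such spaces
is homotopic to a homeomorphism induced by an isomorphism of the groups.

For ending laminations, the rank cannot increase under a continuous
surjection, and a surjection that preserves the rank is homotopic to a
homeomorphism. We also show that the $\Out(F_N)$-orbits in the boundary
of the free factor graph are classified by the homeomorphism type of
the dual lamination. The main tool is a superrigidity theorem for
bundles over $\LG(T)$ with arbitrary discrete structure group.
\end{abstract}

\section*{Introduction}

A minimal geodesic lamination without closed leaves on the
once-punctured torus is, as a topological space, a Denjoy continuum.
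R.~Fokkink \cite{fok} (see also \cite{bw}) showed that two such spaces
are homeomorphic precisely when their slopes lie in one orbit of
$\mathrm{GL}_2(\Z)=\Out(F_2)$. The lamination can thus be taken out of
its surface without loss of information. In this paper we prove the
corresponding statement for free actions of free groups of any rank on
$\R$-trees, where as a rule no surface is available.

\smallskip

Let $T$ be an $\R$-tree with a minimal very small action of $F_N$ with
dense orbits. It has a {\em dual algebraic lamination} $L^2(T)$, which
is a closed invariant set of pairs of distinct points of $\partial F_N$
(see \cite{chl2}). T.~Coulbois, A.~Hilion and M.~Lustig asked how much
of $T$ can be recovered from $L^2(T)$. They proved in \cite{chl} that
$L^2(T)$ carries the same information as the action of $F_N$ on the
compact tree $\Tobs$, the union of the completion and the boundary of
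$T$ with the {\em observers' topology}. What remains undetermined is the
choice of a metric in a convex cone. In this answer the group is part of
the data, since $L^2(T)$ is given inside $\partial F_N\times\partial
F_N$. We ask the same question with the group forgotten.

\smallskip

The leaves of $L^2(T)$, taken modulo $F_N$, fit together to a compact
space $\LG(T)$ which is locally the product of an interval and a totally
disconnected set (see \S\ref{sec:lam}). For a free action its path
components are lines, so that its fundamental group is trivial at every
base point. Nevertheless it satisfies an analogue of Mostow rigidity:

\bigskip
\noindent{\bf Theorem I.}
{\em Let $T_0$ and $T_1$ be $\R$-trees with free minimal actions of
$F_M$ and $F_N$ respectively, with dense orbits. The following are
equivalent:

\smallskip\noindent
(1) The spaces $\LG(T_0)$ and $\LG(T_1)$ are homotopy equivalent.

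\smallskip\noindent
(2) The spaces $\LG(T_0)$ and $\LG(T_1)$ are homeomorphic.

\smallskip\noindent
(3) One has $M=N$, and some isomorphism $\alpha:F_M\to F_N$ takes
$L^2(T_0)$ onto $L^2(T_1)$.

\smallskip\noindent
(4) One has $M=N$, and for some isomorphism $\alpha:F_M\to F_N$ there
is an $\alpha$-equivariant homeomorphism $\Tobs_0\to\Tobs_1$.

\smallskip\noindent
Moreover, every homotopy equivalence $\LG(T_0)\to\LG(T_1)$ is homotopic
to a homeomorphism induced by such an $\alpha$, which is unique up to
inner automorphisms.}

\bigskip

In particular the cone of metrics studied in \cite{chl} is an invariant
of the space $\LG(T)$. Whether $T$ is {\em uniquely ergometric} is
therefore a property of a one-dimensional continuum.

\smallskip

If the action is free and indecomposable in the sense of \cite{gui2},
then $\LG(T)$ consists of finitely many isolated leaves and of a unique
minimal set $\Lambda(T)$, the {\em ending lamination} (see \cite{chr}).
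The attracting laminations of atoroidal fully irreducible automorphisms
are examples. For these spaces we obtain an analogue of H.~Kneser's
inequality \cite{kne} for maps between surfaces. The map is only assumed
to be continuous, and it may fold the leaves.

\bigskip
\noindent{\bf Theorem II.}
{\em Let $T$ and $T'$ be $\R$-trees with free minimal indecomposable
actions of $F_M$ and $F_N$ respectively. Every continuous map
$f:\Lambda(T)\to\Lambda(T')$ is induced by a homomorphism $\rho:F_M\to
F_N$, unique up to conjugation. Either the image of $f$ lies in a compact
arc of a leaf, or else $f$ is onto, $\rho(F_M)$ has finite index $d$, and
$$M-1\;\geq\; d\,(N-1).$$
If equality holds, then $f$ is homotopic to a covering map of degree $d$.

In particular, if $M\leq N$ and $f$ is onto, then $M=N$, the map $f$ is
homotopic to a homeomorphism, and $\rho$ is an isomorphism that takes
$L^2(T)$ onto $L^2(T')$.}

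\bigskip

Both theorems come from a description of the bundles over $\LG(T)$. Two
leaves with a common end are asymptotic. Hence a principal bundle with
discrete structure group has a holonomy around every ideal polygon
formed by leaves of $L^2(T)$. We call the bundle {\em untwisted} if all
these holonomies are trivial (Definition~\ref{def:untwisted}). A
homomorphism $\rho$ from $F_N$ to the structure group defines an
untwisted bundle $E_\rho$. There are no others, and here the action need
not be free:

\bigskip
\noindent{\bf Theorem III.}
{\em Let $T$ be an $\R$-tree with a minimal very small action of $F_N$
with dense orbits, and let $H$ be any discrete group. Every untwisted
principal $H$-bundle over $\LG(T)$ is isomorphic to $E_\rho$ for a
homomorphism $\rho:F_N\to H$, unique up to conjugation. If the action is
free and indecomposable, the same holds over $\Lambda(T)$.}

\bigskip

For a lamination that fills a surface, such a statement is proved by
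extending the bundle over the complementary polygons. In general the
surface is replaced by $\Tobs$. We associate a closed subtree of $\Tobs$
to every segment of the Cayley tree, we show that an untwisted bundle
defines a cocycle on the nerve of the subtrees of long segments, and we
use that a family of subtrees has no essential cycles.

\smallskip

The points of the Gromov boundary of the free factor graph are the
arational trees, up to equality of dual laminations \cite{br,ham}. An
arational tree is free or comes from a surface. After treating the
second case in \S\ref{sec:surf} we obtain:

\bigskip
\noindent{\bf Corollary IV.}
{\em Let $M,N\geq3$. Two points in the boundaries of the free factor
graphs of $F_M$ and $F_N$, represented by arational trees $T$ and $T'$,
have homeomorphic laminations $\LG(T)$ and $\LG(T')$ if and only if $M=N$
and they lie in the same $\Out(F_N)$-orbit.}

\bigskip

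\noindent{\em Prospective:} We add some comments on earlier work and on
the range of the results.

\smallskip\noindent
(1) The closest precedents come from one-dimensional dynamics.
M.~Barge and B.~Diamond \cite{bd} classified substitution tiling spaces
with the help of their asymptotic leaves, and M.~Barge and R.~Swanson
\cite{bs} proved a rigidity theorem for their homeomorphisms. A.~Clark
and J.~Hunton \cite{ch1,ch2} used inverse systems of fundamental groups
as invariants of tiling spaces and of flows. If $F_N$ happens to be the
shape fundamental group of the lamination, then invariance of shape
already provides an isomorphism. This is the case for dendric shifts, by
the return theorem of \cite{tree}. In general ideal polygons may
contribute further loops, and Theorem~III says that these account for
the whole difference. No self-similarity is assumed here, and Theorem~I
assumes neither minimality nor orientability of the lamination.

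\smallskip\noindent
(2) The subtrees of \S\ref{sec:seg} are variants of the slices of
V.~Guirardel's core \cite{gui1}, and of the domains in the system of
isometries on the compact heart \cite{chl3}. Passing to long segments
corresponds to running the Rips machine, as in \cite{ch}. The averaging
in Lemma~\ref{lem:straight} is a classical device, see \cite{gro}.
Lemma~\ref{lem:nerve} is a form of the well known fact that intersection
graphs of subtrees are chordal.

\smallskip\noindent
(3) Freeness cannot be dropped from Theorem~II. Take a minimal filling
lamination on a closed orientable surface of genus $g$ with at least two
complementary polygons. Puncturing one or two of them gives homeomorphic
minimal laminations for indecomposable actions of $F_{2g}$ and of
$F_{2g+1}$. We do not classify the spaces $\LG(T)$ for arbitrary non-free
actions. Remark~\ref{rem:nonfree} gives a group which they always
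determine.

\section{Laminations as compact spaces}\label{sec:lam}

Throughout, $F$ is a free group of finite rank at least $2$, and $Y$ is
its Cayley tree for some basis, with edges of length $1$. We write
$B(v,r)$ for the closed ball of radius $r$ about a vertex $v$. Primed
letters refer to a second free group $F'$.

An {\em algebraic lamination} is a non-empty closed set $L$ of pairs of
distinct points of $\partial F=\partial Y$, invariant under $F$ and under
the flip of the two factors. A {\em leaf} of $L$ is an unoriented line
$l\subset Y$ whose two ends form a pair in $L$. We set
$$\tilde\LG(L)=\{(l,y)\mid l \mbox{ is a leaf and } y\in l\}
\subset (L/\mbox{flip})\times Y,\qquad \LG(L)=\tilde\LG(L)/F .$$
The set $L_v$ of leaves through a vertex $v$ is compact and totally
disconnected: two leaves are close if they agree on a large ball
$B(v,r)$. Hence $\tilde\LG(L)$ is locally the product of such a set and an
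interval. Its path components are the lines $\{l\}\times l$, which we
identify with the leaves. The action of $F$ on it is free, proper and
cocompact.

A map $\LG(L)\to\LG(L')$ is {\em induced} by a homomorphism $\rho:F\to
F'$ if it lifts to a continuous $\rho$-equivariant map
$\tilde\LG(L)\to\tilde\LG(L')$.

\begin{lem}\label{lem:straight}
Let $\rho:F\to F'$ be injective with image of finite index, and let
$\partial\rho:\partial F\to\partial F'$ be the induced homeomorphism.

\smallskip\noindent
(a) A continuous $\rho$-equivariant map $\tilde\LG(L)\to\tilde\LG(L')$
sends every leaf $l$ to the line $\partial\rho(l)$. In particular, if such
a map exists, then $\partial\rho(L)\subset L'$. Any two such maps are
equivariantly homotopic.

\smallskip\noindent
(b) If $\partial\rho(L)=L'$, then there is a $\rho$-equivariant
homeomorphism $\tilde\LG(L)\to\tilde\LG(L')$.
\end{lem}

\begin{proof}
Choose a continuous $\rho$-equivariant map $\psi:Y\to Y'$. It is a
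quasi-isometry which extends to $\partial\rho$.

(a) By cocompactness, the $Y'$-coordinate of the image of $(l,y)$ is at
bounded distance from $\psi(y)$. The image of $l$ is thus a path, inside
one leaf, that converges to the two ends of $\partial\rho(l)$. So this
leaf is $\partial\rho(l)$. Two such maps are joined by the linear homotopy
along the leaves.

(b) Let $u(l,y)$ be the point of $\partial\rho(l)$ nearest to $\psi(y)$.
The map $u$ is continuous and equivariant, and on the leaves it is a
quasi-isometry with uniform constants. Let $\bar u(l,y)\in\partial\rho(l)$
be the average of $u(l,\cdot)$ over the segment of $l$ of radius $R$ about
$y$. In isometric coordinates on the two lines, the derivative of
$\bar u(l,\cdot)$ is $(u(l,y+R)-u(l,y-R))/2R$. If $R$ is large, it
vanishes nowhere, for any $l$. Then $(l,y)\mapsto(\partial\rho(l),\bar
u(l,y))$ is a continuous equivariant bijection. It is proper by
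cocompactness, and hence a homeomorphism.
\end{proof}

In particular $\LG(L)$ does not depend on the basis. The same proof
applies if $Y$ or $Y'$ is replaced by the universal cover of a compact
hyperbolic surface with geodesic boundary.

\medskip

Let $H$ be a discrete group. We always pull a principal $H$-bundle over
$\LG(L)$ back to $\tilde\LG(L)$. A {\em bundle} is thus a covering
$E\to\tilde\LG(L)$, with a right action of $H$ that is simply transitive
on the fibres, and with a commuting left action of $F$ that lifts the
action on the base. For $\rho:F\to H$, the bundle $E_\rho$ is
$\tilde\LG(L)\times H$ with $g(z,h)=(gz,\rho(g)h)$. A bundle is isomorphic
to $E_\rho$ if and only if it has a continuous section $t$ with
\begin{equation}\label{eq:section}
g\,t(z)=t(gz)\,\rho(g)\qquad (g\in F).
\end{equation}

For a leaf $l$, let $E_l$ be the set of continuous sections of $E$ over
$l$. It is a {\em torsor}, i.e.\ a set with a simply transitive right
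action of $H$. Since $L_1$ is compact and totally disconnected, $E$ has a
continuous section over $L_1\times\{1\}$. Its translates give elements
$s_v(l)\in E_l$, for all vertices $v\in l$, with $g\,s_v(l)=s_{gv}(gl)$.
For vertices $u,v\in l$ define $\theta_{vu}(l)\in H$ by
$$s_u(l)=s_v(l)\,\theta_{vu}(l).$$
These functions are locally constant and $F$-invariant. By compactness
there is an integer $k\geq1$, the {\em range}, such that for adjacent $v$
and $u$ the element $\theta_{vu}(l)$ depends only on $l\cap B(v,k)$.
Conversely, invariant locally constant functions
$\theta_{vu}=\theta_{uv}^{-1}$, given for adjacent vertices, define a
bundle by gluing.

Suppose that the leaves $l$ and $l'$ share a ray $[v,X)$. Let
$\iota:E_l\to E_{l'}$ be the $H$-equivariant bijection with
$\iota(s_u(l))=s_u(l')$, where $u\in[v,X)$ is a vertex at distance at
least $k$ from $v$. By the definition of the range, $\iota$ does not
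depend on $u$. Nor does it depend on the sections $s_v$, since another
choice multiplies $s_u(l)$ by a function of $l\cap B(u,k')$, for some
fixed $k'$.

\begin{defn}\label{def:untwisted}
A {\em chain} is a sequence of leaves $l_0,\dots,l_r$ of $L$ in which
consecutive leaves have a common end in $\partial F$. It is an {\em ideal
polygon} if $l_r=l_0$. The composition $E_{l_0}\to E_{l_0}$ of the maps
$\iota$ along an ideal polygon is its {\em holonomy}. The bundle $E$ is
{\em untwisted} if all holonomies are the identity.
\end{defn}

The bundles $E_\rho$ are untwisted, since $\iota$ preserves constant
sections. In an untwisted bundle we identify $E_l$ with $E_{l'}$ whenever
$l$ and $l'$ are joined by a chain.

\section{Segments of the Cayley tree and the observers' topology}
\label{sec:seg}

Let $T$ be an $\R$-tree with a minimal very small action of $F$ with dense
orbits. Let $\bar T$ be its metric completion and $\hat T=\bar
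T\cup\partial T$. A {\em direction} at $p\in\hat T$ is a component of
$\hat T\ssm\{p\}$. The directions generate the observers' topology, and
the resulting space is $\Tobs$. We use the following facts.

\smallskip\noindent
(Q1) (\cite[\S\S1--2]{chl}) The space $\Tobs$ is compact and metrizable,
its segments are arcs, and its connected subsets are the convex ones.
There is a continuous equivariant surjection $\CQ:\partial F\to\Tobs$, and
$$L^2(T)=\{(X,X')\mid X\neq X',\ \CQ(X)=\CQ(X')\}.$$

\noindent
(Q2) (\cite[Proposition 8.3]{chl2}) For a leaf $l$ of $L^2(T)$, the common
image $\CQ^2(l)$ of its ends lies in $\bar T$. The map $\CQ^2$ is
continuous for the metric topology of $\bar T$.

\smallskip

We write $\LG(T)=\LG(L^2(T))$. In this section ``leaf'' means leaf of
$L^2(T)$, and subsets of $\hat T$ carry the observers' topology. By (Q1),
two leaves are joined by a chain if and only if they have the same image
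under $\CQ^2$.

For an oriented edge $e$ of $Y$, let $\partial e\subset\partial F$ be the
compact open set of ends of the rays that start with $e$. Let
$D_e\subset\hat T$ be the convex hull of $\CQ(\partial e)$.

\begin{lem}\label{lem:hull}
The sets $D_e$ are closed. If $e_1,e_2,\dots$ are the successive edges of
a ray with end $X$, then $\bigcap_i D_{e_i}=\{\CQ(X)\}$.
\end{lem}

\begin{proof}
Let $x\notin D_e$. The compact set $\CQ(\partial e)$ lies in a single
direction at $x$. Fix a point $a$ in it. For $p$ in the interior of
$[x,a]$, let $U_p$ be the union of the directions at $p$ which do not
contain $x$. As $p$ tends to $x$, the open sets $U_p$ increase and exhaust
the direction of $a$ at $x$. So one of them contains $\CQ(\partial e)$, and
then $D_e\subset U_p\cup\{p\}$. The direction of $x$ at $p$ is a
neighbourhood of $x$ that misses $D_e$.

If $x\neq\CQ(X)$, some direction contains $\CQ(X)$ but not $x$. It is open
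and convex, so it contains $D_{e_i}$ for large $i$.
\end{proof}

A {\em segment} of $Y$ will always join two distinct vertices. For a
segment $\sigma$, let $e$ and $e'$ be its two extreme edges, oriented
outwards, and put
$$K_\sigma=D_e\cap D_{e'}.$$
This is a closed convex subset of $\hat T$, possibly empty. We call
$\sigma$ an {\em $x$-segment} if $x\in K_\sigma$. Every subsegment of an
$x$-segment is an $x$-segment, and so is every segment of a leaf $l$ with
$\CQ^2(l)=x$. The next lemma is an approximate converse.

\begin{lem}\label{lem:compact}
For every $m\geq1$ there is an integer $n\geq m$ with the following
property. Let $x\in\hat T$, and let $\sigma_1,\dots,\sigma_r$ be
$x$-segments of length $2n$ with a common midpoint $v$. Then there are
leaves $l_1,\dots,l_r$, all with the same image under $\CQ^2$, such that
$l_i\cap B(v,m)=\sigma_i\cap B(v,m)$ for all $i$.
\end{lem}

\begin{proof}
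Suppose that for every $n\geq m$ there is a counterexample, with point
$x_n$. By equivariance we may take $v=1$. Along a subsequence, $x_n$
converges to a point $x$, and the finite set of the truncations
$\sigma_i\cap B(v,m)$ is constant. For each of these truncations choose,
for every $n$, one segment which has it. Along a further subsequence these
segments converge to a line through $v$.

Let $e$ be an edge of such a line, oriented away from $v$. Then $x_n\in
D_e$ for large $n$, and hence $x\in D_e$. By Lemma~\ref{lem:hull}, both
ends of the line are mapped to $x$ by $\CQ$. The limit lines are thus
leaves with the required property, a contradiction.
\end{proof}

Once $n\geq1$ is fixed, we call {\em plaque} a segment $\sigma$ of length
$2n$ with $K_\sigma\neq\emptyset$. It is an {\em $x$-plaque} if $x\in
K_\sigma$. Two plaques $\sigma,\sigma'$ {\em meet} if $K_\sigma\cap
K_{\sigma'}\neq\emptyset$. For a segment or line $\tau$ and a vertex
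$w\in\tau$ we write $\tau_w=\tau\cap B(w,n)$.

\begin{lem}\label{lem:plaques}
(a) Let $\sigma,\sigma'$ be plaques with distinct midpoints $v,v'$. There
is a segment $\tau$ which extends $[v,v']$ by $n$ edges on each side and
satisfies $K_\tau\supset K_\sigma\cap K_{\sigma'}$. In particular, for
every $x$, the midpoints of the $x$-plaques are the vertices of a subtree
of $Y$.

\smallskip\noindent
(b) Any two plaques are joined by a finite sequence of plaques in which
consecutive ones meet.
\end{lem}

\begin{proof}
(a) One of the two halves of $\sigma$ does not start towards $v'$, and one
of the two halves of $\sigma'$ does not start towards $v$. Let $\tau$ be
the union of these halves and $[v,v']$. Its extreme edges are extreme edges
of $\sigma$ and of $\sigma'$. If $x\in K_\sigma\cap K_{\sigma'}$, then
$\tau_w$ is an $x$-plaque for every vertex $w\in[v,v']$.

(b) Consider the equivalence relation generated by meeting. Let $e$ be an
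edge and $\bar e$ its inverse. The closed sets $D_e$ and $D_{\bar e}$ cover
the connected space $\Tobs$, so that $K_e=D_e\cap D_{\bar e}$ is non-empty.
It is convex, and hence connected.

We claim that $K_e$ is the union of the $K_\sigma$ over the finitely many
plaques $\sigma\supset e$. Let $x\in K_e$ and $X\in\CQ^{-1}(x)$, say with
$X\in\partial e$. The segment of length $2n$ which starts with $e$ and
continues towards $X$ is an $x$-plaque, and the claim follows. As $K_e$ is
connected and the $K_\sigma$ are closed, the plaques which contain $e$ lie
in a single class $c(e)$.

Now let $e_1,\dots,e_r$ be the edges issuing from a vertex. The non-empty
closed sets $D_{e_i}$ cover $\Tobs$, so their intersection graph is
connected. For $i\neq j$ one has $D_{e_i}\cap D_{e_j}\subset K_{e_i}\cap
K_{e_j}$. Thus all the classes $c(e_i)$ agree. Since $Y$ is connected,
there is only one class.
\end{proof}

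\begin{lem}\label{lem:nerve}
Let $(K_i)_{i\in I}$ be non-empty closed convex subsets of $\Tobs$, and let
$H$ be a group. Suppose that $\delta(i,j)\in H$ is given whenever $K_i\cap
K_j\neq\emptyset$, and that $\delta(i,j)\,\delta(j,j')=\delta(i,j')$
whenever $K_i\cap K_j\cap K_{j'}\neq\emptyset$. Then there is a function
$b:I\to H$ with $\delta(i,j)=b(i)^{-1}b(j)$.
\end{lem}

\begin{proof}
We must show that the product of the $\delta$ is trivial along every cyclic
sequence $i_1,\dots,i_r$ in which consecutive sets intersect. This is clear
for $r\leq2$, and we use induction on $r$.

Fix $p\in T$, and order $\hat T$ by $x\leq y$ if $x\in[p,y]$. Each $K_i$
has a least element $p_i$. Choose $i=i_t$ such that $p_i$ is maximal among
$p_{i_1},\dots,p_{i_r}$. Let $j=i_{t\pm1}$ and $y\in K_i\cap K_j$. Both
$p_i$ and $p_j$ lie on $[p,y]$, so $p_j\leq p_i$ and $p_i\in[p_j,y]\subset
K_j$. Hence $p_i$ lies in the three sets with indices $i_{t-1},i_t,i_{t+1}$.
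We can therefore delete $i_t$ without changing the product.
\end{proof}

\section{The proof of Theorem III}\label{sec:III}

We keep the setting of \S\ref{sec:seg}, and we begin with uniqueness.

\begin{prop}\label{prop:constant}
Let $F$ act on a discrete set $A$. Every continuous equivariant map
$\varphi:\tilde\LG(T)\to A$ is constant.
\end{prop}

\begin{proof}
The map $\varphi$ is constant on leaves. By compactness and equivariance
there is an $m\geq1$ such that $\varphi(l)=\varphi(l')$ whenever $l$ and
$l'$ pass through a vertex $v$ and agree on $B(v,m)$. Hence $\varphi$ is
constant along chains, and $\varphi(l)$ depends only on $\CQ^2(l)$.

Let $n$ be given by Lemma~\ref{lem:compact} for $m+1$. For a plaque
$\sigma$ with midpoint $v$, put $\varphi(\sigma)=\varphi(l)$, where $l$ is
any leaf that agrees with $\sigma$ on $B(v,m)$. By Lemma~\ref{lem:compact},
$x$-plaques with the same midpoint have the same value. Let $\tau$ be an
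$x$-segment of length $2n+1$ with middle edge $[v,v']$. A leaf that agrees
with $\tau$ on $B(v,m+1)$ computes both $\varphi(\tau_v)$ and
$\varphi(\tau_{v'})$, so these are equal. By Lemma~\ref{lem:plaques}~(a)
all $x$-plaques have the same value, and by part (b) all plaques do. As
$\varphi(l)=\varphi(l_v)$ for $v\in l$, the map is constant.
\end{proof}

An isomorphism $E_\rho\to E_{\rho'}$ has the form
$(z,h)\mapsto(z,\varphi(z)h)$, where $\varphi$ is continuous and
$\varphi(gz)=\rho'(g)\varphi(z)\rho(g)^{-1}$. By
Proposition~\ref{prop:constant} the function $\varphi$ is constant, so that
$\rho$ and $\rho'$ are conjugate.

\begin{prop}\label{prop:exist}
Every untwisted bundle $E$ over $\LG(T)$ is isomorphic to some $E_\rho$.
\end{prop}

\begin{proof}
Let $s_v$, $\theta_{vu}$ and the range $k$ be as in \S\ref{sec:lam}.

\smallskip\noindent{\em Step 1: Leaves through a common vertex.}
Let $l,l'\in L_v$ satisfy $\CQ^2(l)=\CQ^2(l')$. The torsors $E_l$ and
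$E_{l'}$ are identified, and we define $\delta_v(l,l')\in H$ by
$$s_v(l')=s_v(l)\,\delta_v(l,l').$$
We claim that $\delta_v(l,l')$ depends only on $l\cap B(v,2k)$ and $l'\cap
B(v,2k)$.

If $l$ and $l'$ share a ray issuing from $v$, let $u$ be the vertex of this
ray at distance $k$ from $v$. Then $s_u(l)=s_u(l')$, and hence
\begin{equation}\label{eq:ray}
\delta_v(l,l')=\theta_{vu}(l)\,\theta_{vu}(l')^{-1}.
\end{equation}
The right hand side is determined by $u$ and by the traces of the leaves on
$B(v,2k)$. In general, choose a half of $l$ and a half of $l'$ which leave
$v$ by different edges. By (Q1) their union is a leaf $l''$ with the same
image under $\CQ^2$. It shares a ray issuing from $v$ with $l$, and another
one with $l'$. The choice of the halves, and the trace of $l''$, can be
read off from the traces of $l$ and $l'$. The claim follows by applying
(\ref{eq:ray}) to both factors of
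$\delta_v(l,l')=\delta_v(l,l'')\,\delta_v(l'',l')$.

\smallskip\noindent{\em Step 2: A cocycle on plaques.}
Let $n$ be given by Lemma~\ref{lem:compact} for $m=2k+1$. We fix a point
$x$ for which $x$-plaques exist. We will construct a torsor $E_x$, and an
element $s(\sigma)\in E_x$ for every $x$-plaque $\sigma$.

Let $\sigma,\sigma'$ be $x$-plaques with the same midpoint $v$. Put
$\delta_v(\sigma,\sigma')=\delta_v(l,l')$, for leaves $l,l'$ provided by
Lemma~\ref{lem:compact}. By Step~1 this depends neither on the leaves nor
on $x$. Lemma~\ref{lem:compact}, applied to three plaques, gives
$\delta_v(\sigma,\sigma')\delta_v(\sigma',\sigma'')=
\delta_v(\sigma,\sigma'')$. So there is a torsor $E_{x,v}$ with elements
$s(\sigma)$ such that $s(\sigma')=s(\sigma)\delta_v(\sigma,\sigma')$.

Let $v,v'$ be adjacent midpoints of $x$-plaques. By
Lemma~\ref{lem:plaques}~(a) there is an $x$-segment $\tau$ of length $2n+1$
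with middle edge $[v,v']$. Put $\theta_{vv'}(\tau)=\theta_{vv'}(l)$, where
$l$ is a leaf that agrees with $\tau$ on $B(v,m)$. We identify $E_{x,v}$
with $E_{x,v'}$ by the rule
$$s(\tau_{v'})=s(\tau_v)\,\theta_{vv'}(\tau),$$
which is symmetric in $v$ and $v'$. A second choice $\tau^*$ gives the same
identification if and only if
$$\delta_v(\tau_v,\tau^*_v)\,\theta_{vv'}(\tau^*)=
\theta_{vv'}(\tau)\,\delta_{v'}(\tau_{v'},\tau^*_{v'}).$$
To check this, apply Lemma~\ref{lem:compact} to $\tau_v$ and $\tau^*_v$. It
gives leaves $l,l^*$, with the same image under $\CQ^2$, which agree with
$\tau,\tau^*$ on $B(v,2k+1)$. This ball contains $B(v',2k)$, so all four
terms can be computed from $l$ and $l^*$. Both sides are then equal to the
element of $H$ that takes $s_v(l)$ to $s_{v'}(l^*)$.

The midpoints of the $x$-plaques form a subtree of $Y$. Hence these
identifications glue the $E_{x,v}$ to a single torsor $E_x$. For arbitrary
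$x$-plaques define $\delta(\sigma,\sigma')$ by
$s(\sigma')=s(\sigma)\delta(\sigma,\sigma')$.

This element does not depend on $x\in K_\sigma\cap K_{\sigma'}$. We have
seen this for equal midpoints. If the midpoints are distinct, let
$v_0,\dots,v_r$ be the successive vertices from the first to the second, and
let $\tau$ be given by Lemma~\ref{lem:plaques}~(a). Then $\tau$ is an
$x$-segment for every such $x$, and
$$\delta(\sigma,\sigma')=\delta_{v_0}(\sigma,\tau_{v_0})\;
\theta_{v_0v_1}(\tau)\cdots\theta_{v_{r-1}v_r}(\tau)\;
\delta_{v_r}(\tau_{v_r},\sigma'),$$
where each $\theta$ is evaluated on the subsegment of length $2n+1$ around
its edge. This expression does not involve $x$.

We have thus defined an $F$-invariant function $\delta$ on the pairs of
plaques that meet. It satisfies the cocycle identity on any three
$x$-plaques, as one sees in $E_x$. For vertices $v,u$ on a leaf $l$ the
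construction gives
\begin{equation}\label{eq:leaf}
\delta(l_v,l_u)=\theta_{vu}(l).
\end{equation}

\noindent{\em Step 3: The homomorphism.}
By Lemma~\ref{lem:nerve} there is a function $b$ on the set of all plaques
with $\delta(\sigma,\sigma')=b(\sigma)^{-1}b(\sigma')$. Let $g\in F$. Since
$\delta$ is invariant, $b(g\sigma)b(\sigma)^{-1}$ takes the same value on
any two plaques that meet. By Lemma~\ref{lem:plaques}~(b) it is a constant
$\rho(g)$. The identity $b(g\sigma)=\rho(g)b(\sigma)$ shows that $\rho$ is a
homomorphism.

For a leaf $l$ and a vertex $v\in l$ put $t(l)=s_v(l)\,b(l_v)^{-1}\in E_l$.
By (\ref{eq:leaf}) this does not depend on $v$. As $b(l_v)$ is locally
constant on $L_v$, we obtain a continuous section $t$ of $E$. Finally,
$$g\,t(l)=s_{gv}(gl)\,b(l_v)^{-1}=s_{gv}(gl)\,b(gl_v)^{-1}\rho(g)
=t(gl)\,\rho(g),$$
which is (\ref{eq:section}).
\end{proof}

This proves Theorem~III for $\LG(T)$. For ending laminations we need two
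known results. A leaf is {\em diagonal} over a sublamination $L_0$ if its
ends are $X_0$ and $X_r$ for some pairs
$(X_0,X_1),\dots,(X_{r-1},X_r)\in L_0$.

\begin{thm}\label{thm:known}
Suppose that the action on $T$ is free and indecomposable.

\smallskip\noindent
(a) {\rm(\cite[Theorem A]{chr})} The lamination $L^2(T)$ has a unique
minimal sublamination $L_0$. The other leaves are isolated, are diagonal
over $L_0$, and form finitely many orbits.

\smallskip\noindent
(b) {\rm(\cite[Corollary 4.8]{rey1})} If both ends of some leaf of $L^2(T)$
lie in the boundary of a finitely generated subgroup $G\subset F$, then $G$
has finite index.
\end{thm}

The ending lamination is $\Lambda(T)=\LG(L_0)$. Note that a free action on
$T$ is also free on $\bar T$, because all non-trivial elements have positive
translation length. In particular, by (Q2), leaves have trivial stabilizers.

\begin{prop}\label{prop:ending}
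If the action on $T$ is free and indecomposable, then
Propositions~\ref{prop:constant} and~\ref{prop:exist} also hold for
$\Lambda(T)$.
\end{prop}

\begin{proof}
It suffices to extend the given function $\varphi$, or the given untwisted
bundle $E$, to $\LG(T)$. By Theorem~\ref{thm:known}~(a), any two leaves of
$L_0$ with the same image $x$ under $\CQ^2$ are joined by a chain in $L_0$.
So they have a common value of $\varphi$, and a common torsor. We assign
this value and this torsor also to the diagonal leaves with image $x$.

Let $l$ be a leaf outside $L_0$, with ends $X$ and $X'$. Choose leaves $l^X$
and $l^{X'}$ of $L_0$ that end at these points. Put $s_v(l)=s_v(l^X)$ for
$v$ near $X$, and $s_v(l)=s_v(l^{X'})$ for $v$ near $X'$, and choose the
finitely many remaining $s_v(l)$ arbitrarily. We do this for one leaf in
each of the finitely many orbits, and then translate.

Fix a vertex $v$ and a radius $r$. All but finitely many of the new leaves
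$l$ through $v$ agree on $B(v,r)$ with a leaf $l'$ of $L_0$ that has the
same image under $\CQ^2$ and satisfies $s_u(l)=s_u(l')$ for the vertices $u$
of $l\cap B(v,r)$. The exceptions are isolated leaves. Taking $r$ large, we
see that the extended functions $\varphi$ and $\theta_{vu}$ are locally
constant. The latter define a bundle which extends $E$. By construction each
of its maps $\iota$ is the identity of a common torsor, so it is untwisted.
\end{proof}

This completes the proof of Theorem~III. \qed

\section{The proofs of Theorems I and II}\label{sec:I}

Let $T$ and $T'$ be trees for $F$ and $F'$ as in \S\ref{sec:seg}. Let $L$ be
either $L^2(T)$ or, if $T$ is free and indecomposable, its minimal
sublamination. Let $L'$ be any sublamination of $L^2(T')$.

\begin{prop}\label{prop:induced}
If the action on $T'$ is free, then every continuous map
$f:\LG(L)\to\LG(L')$ is induced by a homomorphism $\rho:F\to F'$. The
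conjugacy class of $\rho$ is uniquely determined by the homotopy class
of~$f$.
\end{prop}

\begin{proof}
Let $E$ be the pull-back by $f$ of the principal $F'$-bundle
$\tilde\LG(L')\to\LG(L')$. Explicitly,
$$E=\{(z,z')\in\tilde\LG(L)\times\tilde\LG(L')\mid f(Fz)=F'z'\},$$
with $g(z,z')h=(gz,h^{-1}z')$ for $g\in F$ and $h\in F'$. An element $\xi\in
E_l$ is a lift to $\tilde\LG(L')$ of the path given by $f$ along $l$. It
lies in a single leaf of $L'$, and we let $q(\xi)\in\bar{T'}$ be the image
of this leaf under $\CQ^2$. Then $q(\xi h)=h^{-1}q(\xi)$ and
$q(g\xi)=q(\xi)$.

We claim that, for any two leaves $l,l'$ with a common end $X$,
\begin{equation}\label{eq:q}
q\circ\iota=q.
\end{equation}
By (Q2), the function $l\mapsto q(s_1(l))$ is continuous on the compact set
$L_1$, for the metric of $\bar{T'}$. It is therefore uniformly continuous.
As the vertex $u$ tends to $X$, the leaves $u^{-1}l$ and $u^{-1}l'$ agree on
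larger and larger balls about $1$. By $F$-invariance, the distance between
$q(s_u(l))$ and $q(s_u(l'))$ tends to $0$. But for $u$ near $X$ one has
$s_u(l')=\iota(s_u(l))$, and the distance between $q(\xi)$ and
$q(\iota\xi)$ is the same for all $\xi\in E_l$, since $F'$ acts by
isometries. So this distance is $0$, which proves (\ref{eq:q}).

The holonomy of an ideal polygon thus sends $\xi$ to $\xi h$, where $h$ fixes
$q(\xi)$. As the action on $\bar{T'}$ is free, $h=1$. Hence $E$ is
untwisted, and by Theorem~III it has a section $t(z)=(z,\tilde f(z))$ which
satisfies (\ref{eq:section}) for some $\rho$. This equation says that
$\tilde f(gz)=\rho(g)\tilde f(z)$.

Conversely, a $\rho$-equivariant lift of $f$ gives $E\cong E_\rho$, and
homotopic maps have isomorphic pull-backs. So the last statement follows from
the uniqueness in Theorem~III.
\end{proof}

\noindent{\em Proof of Theorem~I.}
Statements (3) and (4) are equivalent by \cite[Theorem~I]{chl}, applied after
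identifying the two groups by $\alpha$. Lemma~\ref{lem:straight}~(b) shows
that (3) implies (2), and (2) implies (1).

Let $f:\LG(T_0)\to\LG(T_1)$ be a homotopy equivalence, with homotopy inverse
$f'$. By Proposition~\ref{prop:induced} these maps are induced by
homomorphisms $\alpha$ and $\alpha'$. The compositions $\alpha'\alpha$ and
$\alpha\alpha'$ induce maps homotopic to the identity, so they are inner
automorphisms. Hence $\alpha$ and $\alpha'$ are isomorphisms, and $M=N$.
Lemma~\ref{lem:straight}~(a) gives $\partial\alpha(L^2(T_0))\subset L^2(T_1)$
and $\partial\alpha'(L^2(T_1))\subset L^2(T_0)$. Since inner automorphisms
preserve laminations, both inclusions are equalities. This proves (3).

By Lemma~\ref{lem:straight}, $\alpha$ induces a homeomorphism, and $f$ is
homotopic to it. The uniqueness of $\alpha$ is part of
Proposition~\ref{prop:induced}. \qed

\bigskip

\noindent{\em Proof of Theorem~II.}
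Write $F=F_M$ and $F'=F_N$, and let $L$ and $L'$ be the two minimal
sublaminations. Proposition~\ref{prop:induced} gives $\rho$ and a
$\rho$-equivariant lift $\tilde f$. Fix a leaf $l$ of $L$. By minimality,
every half-leaf is dense in the corresponding compact lamination.

The set $\tilde f(l)$ is a connected subset of a leaf $l'$. If it is bounded,
then $f$ maps a dense subset of $\Lambda(T)$, and hence all of it, into a
compact arc of a leaf.

Otherwise $\tilde f(l)$ contains a ray of $l'$. Then the compact image of $f$
contains a half-leaf, so that $f$ is onto. By cocompactness, this ray stays
within a bounded distance $C$ of the subgroup $G=\rho(F)\subset Y'$. Choose
points $y_i$ going to infinity on the ray, and $g_i\in G$ within distance $C$
of $y_i$. A subsequence of the leaves $g_i^{-1}l'$ converges to a leaf of $L'$
which lies within distance $C$ of $G$. By Theorem~\ref{thm:known}~(b), the
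index $d$ of $G$ is finite. The rank of $G$ is $1+d(N-1)$, and it is at most
$M$. This is the stated inequality.

Suppose that equality holds. Since free groups of finite rank are Hopfian,
$\rho$ is injective. By Lemma~\ref{lem:straight}~(a), $\partial\rho(L)$ is a
$G$-invariant closed subset of $L'$. We show that it is all of $L'$. Let
$G_0\subset G$ be a normal subgroup of finite index in $F'$. By compactness
there is a minimal non-empty closed $G_0$-invariant set of leaves of $L'$. Its
finitely many $F'$-translates are equal or disjoint, and they cover $L'$ by
minimality. The map that sends a leaf to the translate containing it is
continuous and equivariant. By Proposition~\ref{prop:ending} it is constant.
So $L'$ is minimal under $G_0$, and $\partial\rho(L)=L'$.

By Lemma~\ref{lem:straight}, $\tilde f$ is equivariantly homotopic to a
homeomorphism. Hence $f$ is homotopic to the composition
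$$\Lambda(T)\;\cong\;\tilde\LG(L')/G\;\longrightarrow\;\Lambda(T'),$$
which is a covering of degree $d$.

Finally, if $f$ is onto and $M\leq N$, the inequality forces $M=N$ and $d=1$.
Then $\rho$ is an isomorphism with $\partial\rho(L)=L'$. By
Theorem~\ref{thm:known}~(a) and (Q1), $L^2(T)$ consists of all the lines that
are diagonal over $L$, and likewise for $T'$. So
$\partial\rho(L^2(T))=L^2(T')$. \qed

\begin{rem}\label{rem:nonfree}
For an action that need not be free, let $\Pi(T)$ be the quotient of $F$ by
the normal subgroup generated by the elliptic elements. Then $\Pi(T)$ is a
homotopy invariant of $\LG(T)$. Indeed, let $f:\LG(T)\to\LG(T')$ be
continuous. The proof of (\ref{eq:q}) does not use freeness, so the holonomies
of the bundle $E$ above are elliptic. The associated $\Pi(T')$-bundle is thus
untwisted, and Theorem~III gives $\rho:F\to\Pi(T')$. The axis $l\subset Y$ of
an elliptic element $g\neq1$ is a leaf, and $g$ acts on $E_l$ preserving $q$.
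Hence $\rho(g)=1$, and $\rho$ factors through $\Pi(T)$. By the uniqueness in
Theorem~III this construction is functorial up to conjugation, so that a
homotopy equivalence gives an isomorphism.
\end{rem}

\section{Surface trees}\label{sec:surf}

Let $S$ be a compact hyperbolic surface with possibly empty geodesic boundary.
Let $\LG\subset S$ be a minimal geodesic lamination which fills: its
complementary regions are ideal polygons, together with one crown around each
boundary component. A transverse measure on $\LG$ gives a dual $\R$-tree and a
continuous equivariant map $q$ from the lift $\tilde\LG\subset\tilde S$ to
this tree. The map $q$ is constant on leaves, and $q(l)$ has non-trivial
stabilizer only if $l$ is a side of a crown. Let $\LG'\subset S'$ be a second
such lamination. The following is the counterpart of
Proposition~\ref{prop:induced}; for closed surfaces its hypothesis is empty.

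\begin{prop}\label{prop:surface}
Let $f:\LG\to\LG'$ be a continuous map which sends no side of a complementary
polygon into a side of a crown. Then $f$ extends to a continuous map $S\to
S'$, which is unique up to homotopy.
\end{prop}

\begin{proof}
Since $S'$ is an absolute neighbourhood retract, $f$ extends to a
neighbourhood of $\LG$. This neighbourhood contains a subsurface $U\supset\LG$
obtained from $S$ by removing an open disc from each polygon and a collar of
the boundary from each crown. It suffices to show that the boundary of each
disc has null-homotopic image.

Consider a polygon with $r$ sides. The boundary of its disc is homotopic in
$U$ to a loop which follows the sides and crosses each spike by a short arc,
as far out as we wish. We base the loop at a fixed point of one side. Its
image lifts to a path from a leaf $l'$ of $\tilde{\LG'}$ to $gl'$, where
$g\in\pi_1S'$ is the class of the image. Neither $l'$ nor $g$ changes as the
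crossings move outwards. The path consists of paths inside leaves and of $r$
arcs of arbitrarily small diameter. As $q'$ is uniformly continuous, the
distance from $q'(l')$ to $g\,q'(l')$ is arbitrarily small. So $g$ fixes
$q'(l')$. By hypothesis $l'$ is not a side of a crown, and hence $g=1$.

Two extensions are close, and hence homotopic, on a sufficiently thin $U$.
Since $\pi_1U\to\pi_1S$ is onto and $S'$ is aspherical, they are homotopic on
$S$.
\end{proof}

\noindent{\em Proof of Corollary~IV.}
Points in the same orbit have homeomorphic laminations, by
Lemma~\ref{lem:straight}~(b). Conversely, let $f:\LG(T)\to\LG(T')$ be a
homeomorphism. An element that preserves a leaf fixes its image under $\CQ^2$,
and the axis of a non-trivial elliptic element is a leaf. So $T$ is free if
and only if $\LG(T)$ has no closed leaf. If $T$ is free, then so is $T'$, and
Theorem~I applies.

Otherwise, by \cite[Theorem 1.1]{rey2}, the trees $T$ and $T'$ are dual to
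minimal filling laminations $\LG\subset S$ and $\LG'\subset S'$ on surfaces
with one boundary component. We recall the dual lamination in this case (see
\cite[\S4]{br}). A fibre of $\CQ$ with more than one point consists of the two
ends of a leaf of $\tilde\LG$, or of the vertices of a lifted polygon, or of
the vertices of a lifted crown together with the two ends of its boundary
geodesic. Thus $L^2(T)$ is the smallest algebraic lamination that contains the
leaves of $\tilde\LG$ and all lines diagonal over itself. The space $\LG(T)$
has exactly two minimal sets. One is the closed leaf given by $\partial S$,
and the other is identified with $\LG$ by Lemma~\ref{lem:straight}. Hence $f$
restricts to a homeomorphism $\LG\to\LG'$.

Say that two leaves of $\LG(T)$ are {\em related} if they have lifts with the
same image under $\CQ^2$. Equation (\ref{eq:q}), which does not use freeness,
shows that $f$ and $f^{-1}$ preserve this relation. The sides of the crown are
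the leaves of $\LG$ that are related to the closed leaf. So
Proposition~\ref{prop:surface} applies to the restrictions of $f$ and of
$f^{-1}$. By its uniqueness statement, the two extensions are homotopy inverse
to each other.

They induce an isomorphism $\alpha:F_M\to F_N$, and the restriction of $f$
lifts to an $\alpha$-equivariant homeomorphism $\tilde\LG\to\tilde{\LG'}$. By
Lemma~\ref{lem:straight}~(a), $\partial\alpha$ takes the leaves of $\tilde\LG$
onto those of $\tilde{\LG'}$. It therefore takes $L^2(T)$ onto $L^2(T')$, and
the two boundary points lie in the same orbit. \qed

\end{document}
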